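\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DR}{\mathrm{DR}}

\title{Traces, Heights and the Niveau Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

In \cite{Ye} A.\ Yekutieli constructed dual modules, traces and duals of
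differential operators over Beilinson completion algebras. One of his aims was
an explicit model for algebraic De Rham homology and for the niveau spectral
sequence. But even when classes, products and traces are explicit, the niveau
filtration itself is not. It is a union over all subvarieties of a given
dimension, and its definition does not say how far one must search to account
for a given class. The problem is already present in the smallest step of the
filtration, which is the span of the cycle classes. The coefficients are
algebraic numbers, so a class with a simple description could conceivably be a
combination of enormous cycle classes which almost cancel.

We prove that over a number field such cancellation is bounded, in every
codimension. The height of a class in coherent cohomology controls the
topological size of the cycle classes needed to express it. The constant is
explicit, and it does not involve the degree of the variety or its primes of
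bad reduction. For the other steps of the filtration we show that determinants
of coherent traces recover the congruence numbers of the corresponding lattices
in singular cohomology, up to explicit factors.

The closest earlier work is of two kinds. Simpson \cite{Si} observed that the
Hodge conjecture makes it decidable whether a given {\em topological} class is
algebraic. Poonen, Testa and van Luijk \cite{PTL} compute N\'eron--Severi
groups and ranks of cycle class groups, assuming the Tate conjecture and related
hypotheses. Simpson's procedure does not apply to a De Rham class, since
infinitely many topological classes would have to be tested. Our bound leaves
finitely many.

On the arithmetic side, comparisons between coherent and \'etale lattices are
well developed under hypotheses on the reduction (\cite{FM}, \cite{BMS},
\cite{CK}), and they underlie the theory of heights of motives (\cite{Ka},
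\cite{Ko}, \cite{Li}). We need a cruder comparison which holds for any model.
The idea for it, to use the torsion in K\"ahler differentials, is due to
Fontaine \cite{Fo}, Beilinson \cite{Be} and Bhatt \cite{Bh}, and the main input
is a theorem of Faltings and Scholze \cite{Sc}. We claim no novelty for the
resulting Hodge--Tate isomorphism. Our contribution is the global estimates
drawn from it, and their consequences.

\subsection{Two lattices}
Let $k$ be a number field with root discriminant $\delta_k$, and let
$X \subset \mathbf{P}^N_k$ be a smooth, geometrically connected projective
variety of dimension $d$. Any projective model of $X$ over the integers of $k$
gives a lattice $\Lambda$ in $\bigoplus H^q(X,\Omega^p)$. Together with the
Hodge metrics it defines a multiplicative height $\Ht(\alpha)$ for nonzero
classes $\alpha$. An upper bound for $\Ht(\alpha)$ can be computed from a
\v{C}ech cocycle.

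The second lattice is integral singular cohomology modulo torsion. For a
rational subspace $N$ we write $\vol(N)$ for the covolume of its integral
points, in the Hodge metric.

Call $\alpha \in H^p(X,\Omega^p)$ {\em algebraic} if it is a $\bar{k}$-linear
combination of classes of cycles on $X_{\bar{k}}$. There is then a smallest
$\Q$-vector space $N_\alpha$ of cycle classes with
$\alpha \in N_\alpha \otimes \bar{k}$.

\subsection{The Results}
We prove three theorems. The notation is explained fully in the body of the
paper.

\bigskip \noindent
{\bf Theorem \ref{thm:height}:}\ (Heights)\
Let $p \geq 1$, let $\alpha \in H^p(X,\Omega^p)$ be nonzero and algebraic, and
put $s = \dim N_\alpha$. Then
\[ \vol(N_\alpha)^{1/s} \leq
\bigl( \delta_k \, (p\, 3^{s^2}+1) \bigr)^{2p} \Ht(\alpha) . \]

\bigskip \noindent
{\bf Theorem \ref{thm:cong}:}\ (Congruence numbers)\
Let $M$ be a step of the niveau filtration, of rank $r$, or more generally an
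image of algebraic correspondences which is defined over $k$. Let $\Delta(M)$ be
the index of $M_{\Z} \oplus M_{\Z}^{\perp}$ in the singular lattice. Then
$\Delta(M)$ agrees, up to an explicit factor, with a determinant of traces
$\Tr(x_i \cup y_j)$ of classes in $\Lambda$. They agree exactly at each
unramified prime where the model is smooth and the residue characteristic
exceeds $rd+1$.

\bigskip \noindent
{\bf Theorem \ref{thm:alg}:}\ (Decidability)\
There is an algorithm which decides whether a given class in
$H^{2p}_{\DR}(X)$ or $H^p(X,\Omega^p)$ is algebraic. Its answers are always
correct, and it terminates provided the Hodge conjecture holds for $X$ in
codimension $p$.

\bigskip
The first two theorems are unconditional. They do not make the whole niveau
filtration effective: Theorem \ref{thm:alg} treats only its smallest step, and
we are unable to remove the Hodge conjecture from it. Note also that Theorem
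\ref{thm:height} bounds cohomology classes, not the degrees of cycles
representing them.

\subsection{Applications}
Hodge cohomology contains canonical classes of small height. One of them is the
operator which multiplies $H^q(X,\Omega^p)$ by $p$, viewed as a class on
$X \times X$. For this class Theorem \ref{thm:alg} shows that, granting the
Hodge conjecture for $X \times X$, one can decide whether $H^n(X)$ has complex
multiplication. When it does, and the endomorphisms are algebraic, Theorem
\ref{thm:height} bounds the covolume of the Lie algebra of the Mumford--Tate
torus. If $X$ has a smooth projective model, the bound depends only on
$\delta_k$, $d$ and the Betti number. No Shimura variety or reciprocity law is
involved.

\subsection{Plan of the paper} \mbox{} \\
{\bf Section 1}: the lattices, metrics and heights.

\medskip \noindent
{\bf Section 2}: an $\ell$-adic period isomorphism with explicit denominators.

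\medskip \noindent
{\bf Section 3}: the height inequality.

\medskip \noindent
{\bf Section 4}: congruence numbers and traces.

\medskip \noindent
{\bf Section 5}: the algorithm.

\medskip \noindent
{\bf Section 6}: complex multiplication.

\section{Lattices and Metrics in Hodge Cohomology}

We keep $k$, $X$ and $d$ as above, with $d \geq 1$. Let $R$ be the ring of
integers of $k$ and $\mathfrak{d}$ its different, so that
$\delta_k = \opn{Nm}(\mathfrak{d})^{1/[k:\Q]}$. Put
$H^{p,q} = H^q(X,\Omega^p_{X/k})$ and $H^n = \bigoplus_{p+q=n} H^{p,q}$. The
graded algebra $H^\bullet = H^\bullet_{\mathrm{Hdg}}(X)$ is the hypercohomology
of $\bigoplus_p \Omega^p_{X/k}[-p]$.

In each cohomology theory we take $\opn{ch}_p(\cO_Z)$ as the class of a
subvariety $Z$ of codimension $p$, and we normalize the trace $\Tr$ in top
degree to be $1$ on the class of a geometric point. On $H^{d,d}$ this is, up to
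sign, the trace of coherent duality.

\begin{dfn} \label{dfn:lattice}
A {\em model} of $X$ is a flat projective $R$-scheme $\cX$ with generic fibre
$X$. Let $T^p_{\cX}$ be the $p$-fold derived tensor power of $\Omega^1_{\cX/R}$.
We define $\Lambda^{p,q}$ to be the image of the map
$H^q(\cX,T^p_{\cX}) \to H^{p,q}$ given by the wedge product, and we set
$\Lambda = \bigoplus \Lambda^{p,q}$.
\end{dfn}

Fix a model. Let $\Lambda_0^{p,q}$ be the more familiar lattice, the image of
$H^q(\cX,\Omega^p_{\cX/R})$. Since $X$ is smooth, some positive integer $J$ lies
in the $d$-th Fitting ideal of $\Omega^1_{\cX/R}$.

\begin{lem} \label{lem:lattice}
One has $p!\, J^{pd} \Lambda_0^{p,q} \subset \Lambda^{p,q} \subset
\Lambda_0^{p,q}$.
\end{lem}

\begin{proof}
The second inclusion is clear. Locally write $\Omega^1_{\cX/R}$ as the cokernel
of a map $\phi : F_1 \to F_0$ of finite free modules. The scheme $\cX$ is
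integral, and the Fitting ideal is generated by the minors $\mu$ whose size is
the generic rank of $\phi$. For a nonzero such minor the adjugate matrix gives
$\psi : F_0 \to F_1$ with $\phi \psi \phi = \mu \phi$. Then $\mu - \phi\psi$
induces a map $\Omega^1_{\cX/R} \to F_0$ which lifts multiplication by $\mu$.
So multiplication by $J$ factors locally through a free module, and $J^p$ kills
$\mathcal{H}^{-i}(T^p_{\cX})$ for $i>0$.

The obstruction to lifting a class from $H^q(\cX,\mathcal{H}^0(T^p_{\cX}))$ to
$H^q(\cX,T^p_{\cX})$ lies in a group filtered by subquotients of
$H^{q+1+i}(\cX,\mathcal{H}^{-i}(T^p_{\cX}))$, $i>0$. Fewer than $d$ of these are
nonzero, so $J^{pd}$ kills the obstruction. Finally, the antisymmetrization
$\Omega^p_{\cX/R} \to \mathcal{H}^0(T^p_{\cX})$, followed by the wedge product,
is multiplication by $p!$.
\end{proof}

Let $\Lambda^\vee$ be the dual lattice for the pairing $\Tr(x \cup y)$, and
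define the nonzero ideal
\[ \mathfrak{c} := \{ a \in R \mid a \Lambda^\vee \subset \Lambda \} . \]

\begin{lem} \label{lem:smooth}
If $\cX$ is smooth over the localization $R_\lambda$ at a prime $\lambda$, then
$d! \in \mathfrak{c} R_\lambda$. If in addition $\lambda \nmid d!$, then
$\Lambda^\vee$ and $\Lambda$ coincide at $\lambda$.
\end{lem}

\begin{proof}
Over $R_\lambda$ we may take $J=1$ in Lemma \ref{lem:lattice}. By Grothendieck
duality the lattices $\Lambda_0^{p,q}$ and $\Lambda_0^{d-p,d-q}$ are dual to
each other there. Now use that $p!\,(d-p)!$ divides $d!$.
\end{proof}

Next let $\sigma : \bar{k} \to \C$ be an embedding. Give the complex manifold
$X_\sigma$ the Fubini--Study metric whose K\"ahler class is the hyperplane class
$L$. The Hodge decomposition, rescaled by $(\pm 2\pi i)^{-p}$ on $H^{p,q}$ with
the appropriate sign, is an isomorphism of graded algebras
\[ \Pi_\sigma : H^\bullet \otimes_{k,\sigma} \C \to H^\bullet(X_\sigma,\C) \]
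which respects pullbacks, cycle classes and traces. Let $|\cdot|$ be the Hodge
metric on the target, namely the $L^2$ norm of the harmonic representative. Put
$\|\alpha\|_\sigma = |\Pi_\sigma \alpha|$. For $\alpha \in H^\bullet$ this
depends only on $\sigma|_k$.

\begin{dfn}
For $0 \neq \alpha \in H^{p,q}$ let
$\mathfrak{a}_\alpha = \{ a \in k \mid a\alpha \in \Lambda \}$, a fractional
ideal. The {\em height} of $\alpha$ is
\[ \Ht(\alpha) := \Bigl( \opn{Nm}(\mathfrak{a}_\alpha)
\prod_{\sigma : k \to \C} \|\alpha\|_\sigma \Bigr)^{1/[k:\Q]} . \]
\end{dfn}

In each cohomology theory define an operator $S$ from degree $n$ to degree
$2d-n$ by means of the Lefschetz decomposition: for $x$ primitive of degree $m$,
\[ S(L^j x) = (-1)^{m(m+1)/2} \frac{j!}{(d-m-j)!} \, L^{d-m-j} x . \]
By Weil's formula \cite{We} the Hodge star operator is $S \circ W$, where $W$
acts by $i^{p-q}$ on classes of type $(p,q)$. So for real classes $x,y$ on
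$X_\sigma$ of the same degree, the Hodge inner product is
\begin{equation} \label{eqn:weil}
\langle x,y \rangle = \Tr(x \cup SWy) .
\end{equation}

Let $A^p$ be the $\Q$-vector space of codimension $p$ cycles on $X_{\bar{k}}$
modulo homological equivalence. Through $\Pi_\sigma$ we see that
$A^p \otimes \bar{k} \to H^{p,p} \otimes_k \bar{k}$ is injective. Let
$A^p_{\Z} \subset A^p$ consist of the elements whose class on $X_\sigma$ is
integral modulo torsion. This lattice is independent of $\sigma$ and is stable
under $\opn{Gal}(\bar{k}/k)$, because integrality can be tested in the
$\ell$-adic cohomology of $X_{\bar{k}}$.

The Hodge inner product on $A^p$ is also independent of $\sigma$. Indeed, by
(\ref{eqn:weil}) the number $\langle z,z' \rangle$ is rational, and it is the
image under $\sigma$ of the element $\Tr(z \cup Sz') \in \bar{k}$ computed in
Hodge cohomology. Thus for a subspace $N \subset A^p$ the covolume $\vol(N)$ of
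$N \cap A^p_{\Z}$ in $N \otimes \mathbb{R}$ is well defined.

\section{The Period Isomorphism}

In this section $\ell$ is a prime and $E$ is a finite extension of $\Q_\ell$,
with different $\mathfrak{d}_E$. Let $\bar{\cO}$ be the ring of integers of
$\bar{E}$, let $C$ be the completion of $\bar{E}$, and normalize the valuation
by $v(\ell)=1$. Choose a compatible system $\zeta_{\ell^m}$ of primitive roots
of unity, and use it to suppress Tate twists. Choose $\tau \in \bar{\cO}$ with
\[ v(\tau) = \frac{1}{\ell-1} + v(\mathfrak{d}_E) , \]
and put $\mathfrak{t}_E = \tau^{-1} \bar{\cO}$.

For a smooth projective variety $Y$ over $E$ or $\bar{E}$, let $Y^{\mathrm{an}}$
be the adic space of $Y_C$, with its \'etale topology and its integral structure
sheaf $\cO^+$. Write $H^n_\ell(Y) = H^n(Y_{\bar{E}},\Q_\ell)$, and let
$\Lambda^n_\ell(Y)$ be the image of $H^n(Y_{\bar{E}},\Z_\ell)$ in it. We rely on
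two known results.

\begin{enumerate}
\item[(F)] The map $\bar{E} \to \Omega^1_{\bar{\cO}/\cO_E}$ sending
$a/\ell^m$, for $a \in \bar{\cO}$, to $a \opn{dlog} \zeta_{\ell^m}$ is
surjective, with kernel $\mathfrak{t}_E$ (\cite{Fo} Th\'eor\`eme $1'$).

\item[(S)] The kernel and cokernel of
\[ H^n(Y_{\bar{E}},\Z/\ell^m) \otimes_{\Z_\ell} \cO_C \to
H^n(Y^{\mathrm{an}},\cO^+/\ell^m) \]
are killed by the maximal ideal $\mathfrak{m}_C$. For $m=1$ this is \cite{Sc}
Thm.\ 5.1, combined with the comparison of algebraic and analytic \'etale
cohomology in \cite{Hu} \S 3.7. The general case follows from the five lemma.
\end{enumerate}

Let $\cW$ be the sheaf of K\"ahler differentials $\Omega^1_{\cO^+/\cO_E}$ on
$Y^{\mathrm{an}}$. No completion is performed.

\begin{lem} \label{lem:W}
There are exact sequences of $\cO^+$-modules, compatible as $m$ varies,
\begin{equation} \label{eqn:W}
0 \to \mathfrak{t}_E \otimes_{\bar{\cO}} \cO^+/\ell^m \to \cW
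\xrightarrow{\ \ell^m\ } \cW \to 0 ,
\end{equation}
in which $1 \otimes 1$ is sent to $\opn{dlog} \zeta_{\ell^m}$.
\end{lem}

\begin{proof}
By (F) the module $\Omega^1_{\bar{\cO}/\cO_E}$ is divisible, and its
$\ell^m$-torsion is identified with $\mathfrak{t}_E/\ell^m \mathfrak{t}_E$, with
$\opn{dlog} \zeta_{\ell^m}$ corresponding to $1$. This defines the first map. We
check exactness at a geometric point. Let $B$ be the stalk of $\cO^+$.

The ring $B[1/\ell]$ is strictly henselian, and $B$ is the preimage in it of a
valuation ring $V$ of its algebraically closed residue field. The kernel of
$B \to V$ is a $\Q$-vector space, so $B/\ell = V/\ell$. Frobenius induces
isomorphisms $V/\ell^{1/\ell} \to V/\ell$ and
$\bar{\cO}/\ell^{1/\ell} \to \bar{\cO}/\ell$. Hence the flat homomorphism
$\bar{\cO}/\ell \to B/\ell$ has bijective relative Frobenius, and its cotangent
complex vanishes (\cite{GR} Lemma 6.5.13).

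It follows that $\ell$ acts invertibly on the cotangent complex of
$B$ over $\bar{\cO}$, which therefore equals that of $B[1/\ell]$ over $\bar{E}$.
The latter is concentrated in degree $0$, since $B[1/\ell]$ is a filtered
colimit of smooth affinoid algebras, and these are regular noetherian algebras
over a field of characteristic $0$ (cf.\ \cite{An}). We obtain an exact sequence
\[ 0 \to B \otimes_{\bar{\cO}} \Omega^1_{\bar{\cO}/\cO_E} \to
\Omega^1_{B/\cO_E} \to \Omega^1_{B/\bar{\cO}} \to 0 \]
whose last term is uniquely $\ell$-divisible. As $B$ is flat over $\bar{\cO}$,
the lemma follows.
\end{proof}

Models over $\cO_E$, and their lattices $\Lambda^{p,q}$, are defined as in
Def.\ \ref{dfn:lattice}.

\begin{prop} \label{prop:period} {\rm (Periods)}\
For smooth projective varieties $Y$ over $\bar{E}$ there are isomorphisms of
graded $C$-algebras
\[ \Pi : H^\bullet_{\mathrm{Hdg}}(Y) \otimes_{\bar{E}} C \to
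H^\bullet_\ell(Y) \otimes_{\Q_\ell} C \]
with these properties:
\begin{enumerate}
\item[(i)] $\Pi$ respects pullbacks, cycle classes and traces. Consequently it
commutes with algebraic correspondences and with the operator $S$.
\item[(ii)] If $Y$ is defined over $E$, then for any model $\cY$ over $\cO_E$,
\[ \Pi(\Lambda^{p,q}) \subset
\tau^{-p} \, \Lambda^{p+q}_\ell(Y) \otimes_{\Z_\ell} \cO_C . \]
\end{enumerate}
\end{prop}

\begin{proof}
(1)\ Suppose first that $Y$ is defined over $E$, with model $\cY$. Since $\cY$
is proper, specialization is a morphism of ringed sites
$\opn{sp} : (Y^{\mathrm{an}},\cO^+) \to (\cY,\cO_{\cY})$. It gives a map
$\opn{sp}^{-1} \Omega^1_{\cY/\cO_E} \to \cW$. Composing with the connecting
morphism of (\ref{eqn:W}) we get, in the derived category,
\[ \theta_m : \opn{sp}^{-1} \Omega^1_{\cY/\cO_E}[-1] \to
\mathfrak{t}_E \otimes \cO^+/\ell^m . \]
Take the $p$-th derived tensor power, multiply in $\cO^+/\ell^m$, and pass to
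cohomology. The result is a homomorphism
\[ H^q(\cY,T^p_{\cY}) \to \mathfrak{t}_E^{\,p} \otimes
\varprojlim_m H^{p+q}(Y^{\mathrm{an}},\cO^+/\ell^m) . \]
By (S), the map from $H^{p+q}(Y_{\bar{E}},\Z_\ell) \otimes \cO_C$ to this
inverse limit has kernel and cokernel killed by $\mathfrak{m}_C$. Inverting
$\ell$, we can therefore map the inverse limit to $H^{p+q}_\ell(Y) \otimes C$.
A vector in the image is carried into $\Lambda^{p+q}_\ell(Y) \otimes \cO_C$ by
every element of $\mathfrak{m}_C$, so it already lies in this free module. We
have constructed an $\cO_E$-linear map
\begin{equation} \label{eqn:int}
H^q(\cY,T^p_{\cY}) \to \tau^{-p} \Lambda^{p+q}_\ell(Y) \otimes \cO_C .
\end{equation}

\medskip \noindent (2)\
After inverting $\ell$ the source of (\ref{eqn:int}) becomes
$H^q(Y,(\Omega^1_Y)^{\otimes p})$. Multiplication in $\cO^+/\ell^m$ is
commutative, so the map is invariant under permutations of the factors of
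$(\Omega^1[-1])^{\otimes p}$. Because of the shift, and since we are in
characteristic $0$, it factors through the wedge product. This defines $\Pi$ on
$H^q(Y,\Omega^p_Y)$, and (ii) holds.

By construction $\Pi$ is multiplicative and commutes with morphisms of models.
A morphism of generic fibres extends to suitable models: take the closure of its
graph. Hence $\Pi$ is independent of the model and commutes with all pullbacks.
If $E$ is replaced by a finite extension $E'$, the two sequences (\ref{eqn:W})
are related by the inclusion $\mathfrak{t}_E \subset \mathfrak{t}_{E'}$, so
$\Pi$ is unchanged. Thus $\Pi$ is defined for all $Y$ over $\bar{E}$, and we
extend it $C$-linearly.

\medskip \noindent (3)\
A very ample line bundle extends to some model, and then it defines a class in
$H^1(Y^{\mathrm{an}},(\cO^+)^\times)$. The map $\opn{dlog}$ sends the Kummer
sequence of $(\cO^+)^\times$ to (\ref{eqn:W}), taking $\zeta_{\ell^m}$ to
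$1 \otimes 1$. So $\Pi$ respects first Chern classes, once the sign of
$\theta_m$ is chosen suitably. By the splitting principle it respects Chern
characters, hence cycle classes, and hence traces.

In particular $\Pi$ preserves the pairing $\Tr(x \cup y)$, which is perfect on
Hodge cohomology. So $\Pi$ is injective, and it is bijective since the two sides
have the same dimension. Pushforwards are the adjoints of pullbacks, which gives
the assertion on correspondences. The operator $S$ is determined by
multiplication by $L$.
\end{proof}

We return to the number field $k$. For a prime $\lambda$ of $R$ over $\ell$ let
$v_\lambda$ be the valuation with $v_\lambda(\ell)=1$, and set
\[ \epsilon_\lambda := \frac{1}{\ell-1} + v_\lambda(\mathfrak{d}) . \]
We shall apply the proposition with $E$ the completion of $k$ at $\lambda$ and
$\cY = \cX \otimes_R \cO_E$, using an embedding $\bar{k} \to \bar{E}$ over $k$.
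Then $v(\tau) = \epsilon_\lambda$.

\section{Heights of Algebraic Classes}

The denominators in Prop.\ \ref{prop:period} are nontrivial at every prime, and
their product diverges. What saves us is that the coefficients of an algebraic
class lie in an extension of $k$ of bounded degree. This leads to our first main
result.

\begin{thm} \label{thm:height} {\rm (Heights)}\
Let $p \geq 1$, and let $\alpha \in H^{p,p}$ be a nonzero class lying in
$A^p \otimes \bar{k}$. Let $N_\alpha \subset A^p$ be the smallest subspace with
$\alpha \in N_\alpha \otimes \bar{k}$, and let $s$ be its dimension. Then, for
the height defined by any model of $X$,
\[ \vol(N_\alpha)^{1/s} \leq
\bigl( \delta_k \, (p\, 3^{s^2}+1) \bigr)^{2p} \Ht(\alpha) . \]
\end{thm}

\begin{proof}
Choose a basis $z_1,\ldots,z_s$ of $N_\alpha \cap A^p_{\Z}$, and write
$\alpha = \sum a_i z_i$ with $a_i \in \bar{k}$.

\medskip \noindent (1)\
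As $\alpha$ is defined over $k$, the space $N_\alpha$ is stable under
$\opn{Gal}(\bar{k}/k)$, by minimality. The group acts on it through a finite
subgroup $\opn{Gal}(k'/k)$ of $\opn{GL}_s(\Z)$. Such a subgroup injects into
$\opn{GL}_s(\Z/3)$, so $g := [k':k] \leq 3^{s^2}$. An automorphism fixing $k'$
fixes $\alpha$ and all the $z_i$. Therefore $a_i \in k'$.

\medskip \noindent (2)\
Let $w$ be a finite place of $k'$, over $\lambda$ and $\ell$, with valuation $v$
extending $v_\lambda$. The $z_i$ generate a primitive sublattice of singular
cohomology, so their $\ell$-adic classes are part of a basis of
$\Lambda^{2p}_\ell(X)$. By Prop.\ \ref{prop:period} (i), the coordinates of
$\Pi\alpha$ in this basis are the $a_i$ and zeros. Part (ii) of the proposition
gives
\begin{equation} \label{eqn:local}
v(a_i) + v_\lambda(\mathfrak{a}_\alpha) \geq -p\, \epsilon_\lambda .
\end{equation}

Suppose $\ell > pg+1$. If $\lambda$ is unramified over $\Q$, the left side of
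(\ref{eqn:local}), when finite, lies in $\frac{1}{e}\Z$ for some $e \leq g$. The
right side is greater than $-1/g$, so the left side is nonnegative. If $\lambda$
is ramified, then
$v_\lambda(\mathfrak{d}) \geq \frac{1}{2} \geq \frac{1}{\ell-1}$. In both cases
\begin{equation} \label{eqn:large}
v(a_i) + v_\lambda(\mathfrak{a}_\alpha) \geq -2p\, v_\lambda(\mathfrak{d}) .
\end{equation}

\medskip \noindent (3)\
For the vector $a = (a_1,\ldots,a_s)$ define local norms as follows. At a finite
place let $\|a\|_w = \max_i |a_i|_w$, with $|\ell|_w = 1/\ell$. At an infinite
place, given by an embedding $\sigma$, let $\|a\|_w = |\sum \sigma(a_i) z_i|$.
Here we use the Hermitian extension of the inner product on $A^p$, which does
not depend on $\sigma$. Put
\[ h(a) = \prod_w \|a\|_w^{[k'_w:\Q_w]/[k':\Q]} . \]
This number is unchanged by enlarging $k'$, and by applying an element of
$\opn{Gal}(\bar{k}/\Q)$ to the coordinates of $a$.

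At an infinite place $\|a\|_w = \|\alpha\|_\sigma$, because $\Pi_\sigma$
respects cycle classes. Use (\ref{eqn:local}) for $\ell \leq pg+1$, and
(\ref{eqn:large}) for the other primes. Adding up, we find
\[ \log h(a) \leq \log \Ht(\alpha) + 2p \log \delta_k +
p \sum_{\ell \leq pg+1} \frac{\log \ell}{\ell-1} . \]
For $x>1$ one has $\sum_{\ell \leq x} (\log \ell)/\ell < \log x$ (\cite{RS}
formula (3.24)). So the last sum is at most $2 \log(pg+1)$, and
\begin{equation} \label{eqn:h}
h(a) \leq \bigl( \delta_k (pg+1) \bigr)^{2p} \Ht(\alpha) .
\end{equation}

\medskip \noindent (4)\
The conjugates of $a$ under $\opn{Gal}(\bar{k}/\Q)$ span a subspace of
$\bar{k}^s$ which is defined over $\Q$. By the minimality of $N_\alpha$ it is
all of $\bar{k}^s$. Choose conjugates $a^{(1)},\ldots,a^{(s)}$ with determinant
$D \neq 0$, and work in a number field containing their coordinates. At the
finite places $|D|_w \leq \prod_j \|a^{(j)}\|_w$. At the infinite places
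Hadamard's inequality gives
$|D|_w \vol(N_\alpha) \leq \prod_j \|a^{(j)}\|_w$. The product formula for $D$
now yields $\vol(N_\alpha) \leq h(a)^s$. Combine this with (\ref{eqn:h}).
\end{proof}

Example \ref{exa:cm} shows that the constant has to depend on $k$.

\section{Congruence Numbers and Traces}

\begin{dfn}
A {\em geometric subspace} $M$ of the $n$-th cohomology of $X$ is a finite sum
of images $\Gamma_* H^m(Y)$. Here $Y$ is a connected smooth projective variety
over $\bar{k}$, and $\Gamma$ is an equidimensional cycle on
$Y \times X_{\bar{k}}$ which sends degree $m$ to degree $n$.
\end{dfn}

Such an $M$ has realizations in Hodge, singular and $\ell$-adic cohomology,
which correspond under $\Pi_\sigma$ and $\Pi$. The same is true of $M' := SM$,
in degree $2d-n$. The Hodge realization is a bigraded subspace of
$H^n \otimes \bar{k}$, and we say that $M$ is {\em defined over $k$} if this
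subspace is.

The classes supported in codimension $\geq c$ form a geometric subspace, since
they are the Gysin images from resolutions of subvarieties (\cite{De} Cor.\
8.2.8). It is Galois stable, hence defined over $k$. Under Poincar\'e duality
these subspaces are the steps of the niveau filtration.

The singular realization of $M$ is a Hodge substructure, so it is stable under
$W$. By (\ref{eqn:weil}) the trace pairing between $M$ and $M'$ is perfect, and
the annihilator of $M'$ is the orthogonal complement $M^\perp$.

\begin{dfn}
Let $M$ be a geometric subspace of rank $r \geq 1$, defined over $k$.
\begin{enumerate}
\item[(a)] The {\em congruence number} $\Delta(M)$ is the index of
$M_{\Z} \oplus M^\perp_{\Z}$ in $H^n(X_\sigma,\Z)/\mathrm{torsion}$, where the
subscript $\Z$ denotes the integral classes.
\item[(b)] The fractional ideal $\mathfrak{D}(M)$ is generated by the
determinants $\det \Tr(x_i \cup y_j)$, for
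$x_1,\ldots,x_r \in \Lambda \cap M$ and $y_1,\ldots,y_r \in \Lambda \cap M'$.
\end{enumerate}
\end{dfn}

By integral Poincar\'e duality, $\Delta(M)$ is the absolute value of the
determinant of the trace pairing on $M_{\Z} \times M'_{\Z}$. Its $\ell$-part can
therefore be computed in $\ell$-adic cohomology, and it is independent of
$\sigma$. For modular curves, the comparison of topological and coherent
congruence numbers is the subject of \cite{ARS}. Our second main result is such
a comparison for arbitrary varieties.

\begin{thm} \label{thm:cong} {\rm (Congruence Numbers)}\
For every prime $\lambda$ of $R$,
\[ -rd\, \epsilon_\lambda \leq v_\lambda(\mathfrak{D}(M)) -
v_\lambda(\Delta(M)) \leq rd\, \epsilon_\lambda + 2r\, v_\lambda(\mathfrak{c}) .
\]
Suppose $\lambda$ is unramified over $\Q$, the model is smooth at $\lambda$, and
$\ell > rd+1$. Then $v_\lambda(\mathfrak{D}(M)) = v_\lambda(\Delta(M))$.
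\end{thm}

\begin{proof}
Localize at $\lambda$, and choose bihomogeneous bases $x_i$ of $\Lambda \cap M$
and $y_i$ of $\Lambda \cap M'$. The pairing between $M$ and $M'$ is perfect, so
we can number them with $x_i \in H^{p_i,q_i}$ and $y_i \in H^{d-p_i,d-q_i}$.
Identify the Hodge and $\ell$-adic cohomologies over $C$ by $\Pi$. Let $U$ and
$U'$ be the intersections of $M \otimes C$ and $M' \otimes C$ with
$\Lambda^\bullet_\ell(X) \otimes \cO_C$. These are free $\cO_C$-modules, and the
determinant of the pairing between them has valuation $v_\lambda(\Delta(M))$.

By Prop.\ \ref{prop:period} (ii) we have $\tau^{p_i} x_i \in U$ and
$\tau^{d-p_i} y_i \in U'$. Hence $\tau^{rd} \det \Tr(x_i \cup y_j)$ is divisible
by $\Delta(M)$ in $\cO_C$. This is the left inequality.

Conversely let $u \in U$, and let $u^{p,q}$ be its component in
$H^{p,q} \otimes C$. For $y \in \Lambda^{d-p,d-q}$,
\[ \Tr(u^{p,q} \cup y) = \Tr(u \cup y) \in \tau^{p-d} \cO_C . \]
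So $u^{p,q}$ lies in $\tau^{p-d} \Lambda^\vee \otimes \cO_C$, which is contained
in $\tau^{p-d} \mathfrak{c}^{-1} \Lambda \otimes \cO_C$. It also lies in
$M \otimes C$. The same reasoning applies to $U'$, and we get
\[ U \subset \bigoplus_i \tau^{p_i-d} \mathfrak{c}^{-1} \cO_C \, x_i , \qquad
U' \subset \bigoplus_i \tau^{-p_i} \mathfrak{c}^{-1} \cO_C \, y_i . \]
Taking determinants gives the right inequality.

Under the last hypotheses $v_\lambda(\mathfrak{c})=0$, by Lemma
\ref{lem:smooth}. The difference of the two valuations is then an integer of
absolute value at most $rd/(\ell-1) < 1$.
\end{proof}

\begin{cor}
Suppose the Hodge realization of $M$ is a sum of entire spaces $H^{p,q}$. This
holds, for instance, for $M = A^p$ when every class in $H^{p,p}$ is algebraic.
Let $\ell > rd+1$, and suppose some prime $\lambda$ over $\ell$ is unramified
and the model is smooth at it. Then $\ell$ does not divide $\Delta(M)$.
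\end{cor}

\begin{proof}
Here $M'$ is the sum of the dual spaces $H^{d-p,d-q}$. By Lemma
\ref{lem:smooth} the ideal $\mathfrak{D}(M)$ is trivial at $\lambda$.
\end{proof}

\section{Deciding Whether a Class Is Algebraic}

In this section $X$ is given by equations, $\cX$ is its closure in
$\mathbf{P}^N_R$, and classes are given by \v{C}ech cocycles for the standard
affine cover. A class in $H^{2p}_{\DR}(X)$ is called algebraic if it is a
$\bar{k}$-linear combination of cycle classes. Fix an embedding
$\sigma_0 : \bar{k} \to \C$.

We use the following standard effective constructions (cf.\ \cite{Si}).
\begin{enumerate}
\item[(a)] One can compute the Hodge and De Rham cohomology of a smooth
projective variety, with the Hodge filtration $F$, products and pullbacks. The
trace is computable too, since $\Tr(L^d) = \deg X$.
\item[(b)] One can compute a semi-algebraic triangulation of $X_{\sigma_0}$, and
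from it a basis of integral homology modulo torsion. The period of a De Rham
class over a homology class can be approximated to any prescribed accuracy.
\end{enumerate}
By (a) the class of a subvariety $Z$ can be computed: its pairing with a class
$\beta$ is the trace of the pullback of $\beta$ to a resolution of $Z$.

\begin{lem} \label{lem:bound}
One can compute an upper bound for the Hodge norm of a given De Rham class at
any complex embedding. One can also compute an upper bound for $\Ht(\alpha)$,
for a given nonzero $\alpha \in H^{p,p}$.
\end{lem}

\begin{proof}
Convert the cocycle into a closed differential form by the usual
\v{C}ech--De Rham formula, with the partition of unity
$\rho_i = |x_i|^{2m} / \sum_j |x_j|^{2m}$. For $m$ large compared with the pole
orders of the cocycle, the zeros of the $\rho_i$ cancel all poles. We get a
smooth semi-algebraic form representing the class. Its supremum norm can be
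bounded by quantifier elimination. The volume of $X_\sigma$ is $\deg X/d!$, and
the harmonic representative has the least $L^2$ norm. This proves the first
assertion.

Lift $\alpha$ to $F^p H^{2p}_{\DR}(X)$. The Hodge decomposition is orthogonal,
so the first assertion bounds every $\|\alpha\|_\sigma$. By clearing
denominators find a positive integer $e$ with $e\alpha \in \Lambda_0^{p,p}$, and
compute an integer $J$ as in Lemma \ref{lem:lattice} from the Jacobian matrix.
Then $\opn{Nm}(\mathfrak{a}_\alpha)^{1/[k:\Q]} \leq p!\, J^{pd} e$.
\end{proof}

We come to the third main result.

\begin{thm} \label{thm:alg} {\rm (Decidability)}\
There is an algorithm whose input is $k$, $X$, an integer $1 \leq p \leq d$ and
a class $\alpha$ in $H^{2p}_{\DR}(X)$ or in $H^{p,p}$, with these properties:
\begin{enumerate}
\item[(i)] If it terminates, it correctly reports whether $\alpha$ is algebraic.
\item[(ii)] If it does not terminate, then it has printed a finite list of
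subspaces of $H^{2p}(X_{\sigma_0},\Q)$, one of which consists of Hodge classes
and is not spanned by cycle classes.
\end{enumerate}
In particular it terminates for every $\alpha$ if the Hodge conjecture holds for
$X_{\sigma_0}$ in codimension $p$.
\end{thm}

\begin{proof}
(1)\ If $\alpha=0$ we answer yes. In the Hodge case put $\bar{\alpha}=\alpha$.
In the De Rham case answer no unless $\alpha \in F^p$, and let $\bar{\alpha}$ be
the image of $\alpha$ in $H^{p,p}$. Recall that $A^p \otimes \bar{k}$ injects
into $H^{p,p} \otimes \bar{k}$. So we can answer no if $\bar{\alpha}=0$, and an
algebraic $\alpha$ must lie in $N_{\bar{\alpha}} \otimes \bar{k}$.

The dimension of $N_{\bar{\alpha}}$ is at most the Betti number
$b = \dim H^{2p}$. By Theorem \ref{thm:height} and Lemma \ref{lem:bound} we can
compute a number $B$ such that, if $\alpha$ is algebraic, then
$\vol(N_{\bar{\alpha}}) \leq B$.

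\medskip \noindent (2)\
Identify $H^{2p}(X_{\sigma_0},\Z)/\mathrm{torsion}$ with homology in degree
$2d-2p$, and with $\Z^b$ by (b). Choose a basis $\beta_1,\ldots,\beta_b$ of
$H^{2d-2p}_{\DR}(X)$ adapted to $F$. For a real class $x$ we have
$|\int_x \beta_j| \leq |x|\,|\beta_j|$. The period matrix is invertible, and by
approximating it we can bound its inverse. Together with Lemma \ref{lem:bound}
this gives a number $\kappa \geq 1$ such that the standard norm on
$\mathbb{R}^b$ is at most $\kappa$ times the Hodge norm.

A nonzero rational subspace of covolume at most $B$ therefore has a primitive
integral Pl\"ucker vector of standard norm at most $\kappa^b B$. Print the
finite list $\mathcal{L}$ of all subspaces having such a vector.

\medskip \noindent (3)\
Let $P = H^{2d-2p}_{\DR}(X)$ in the De Rham case, and let
$P = F^{d-p} H^{2d-2p}_{\DR}(X)$ in the Hodge case. Through the trace pairing
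$\alpha$ is a linear functional on $P$, and it is determined by this functional.
We run two searches in parallel.

The first search enumerates the codimension $p$ subvarieties of $X_{\bar{k}}$.
It answers yes as soon as $\alpha$ is in the span of the classes found.

The second search computes periods with increasing accuracy. It discards a space
$N \in \mathcal{L}$, with basis $x_1,\ldots,x_s$, as soon as it has verified one
of the following:
\begin{enumerate}
\item[(A)] Some $x_i$ has a nonzero period on $F^{d-p+1} H^{2d-2p}_{\DR}(X)$.
\item[(B)] The functionals $x_1,\ldots,x_s,\alpha$ on $P \otimes \C$ are
linearly independent.
\end{enumerate}
Each condition says that one of finitely many computable numbers is nonzero. So
if it is true, it is verified in finite time. When all of $\mathcal{L}$ has been
discarded, the search answers no.

\medskip \noindent (4)\
If $\alpha$ is algebraic, the first search terminates. Also $N_{\bar{\alpha}}$
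belongs to $\mathcal{L}$ and satisfies neither (A) nor (B), so the second search
never answers no. This proves (i).

Suppose neither search terminates. Then some $N \in \mathcal{L}$ satisfies
neither condition. Since (A) fails, $N$ consists of Hodge classes. It follows
that the $x_i$ are independent on $P \otimes \C$. Since (B) fails, $\alpha$ is a
complex linear combination of them. Every cycle class on $X_{\sigma_0}$ comes
from $X_{\bar{k}}$, by specialization. So if $N$ were spanned by cycle classes,
$\alpha$ would lie in $A^p \otimes \C$, hence in $A^p \otimes \bar{k}$, and the
first search would terminate. This proves (ii).
\end{proof}

\section{Complex Multiplication}

Let $n \geq 1$, and suppose $V = H^n(X_{\sigma_0},\Q)$ has dimension $b>0$. Let
$\mathfrak{g} \subset \opn{End}(V)$ be the Lie algebra of its Mumford--Tate
group. Recall that $V$ is {\em of CM type} if this group is a torus. We give
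$\opn{End}(V)$ the Hilbert--Schmidt norm of the Hodge metric, and the lattice of
endomorphisms of $H^n(X_{\sigma_0},\Z)/\mathrm{torsion}$.

\begin{cor} \label{cor:cm} \mbox{}
\begin{enumerate}
\item[(a)] Under the Hodge conjecture for $(X \times X)_{\sigma_0}$ in
codimension $d$, the algorithm of Theorem \ref{thm:alg} decides whether $V$ is
of CM type.
\item[(b)] Suppose $V$ is of CM type, and the elements of $\mathfrak{g}$, viewed
as classes on $X \times X$, are classes of cycles. Let
$s = \dim \mathfrak{g}$. Then
\[ \vol(\mathfrak{g})^{1/s} \leq n \sqrt{b}\,
\bigl( \delta_k \, (d\, 3^{s^2}+1) \bigr)^{2d}
\opn{Nm}(\mathfrak{c})^{1/[k:\Q]} . \]
If $\cX$ is smooth over $R$, the last factor is at most $d!$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\eta$ be the endomorphism of $H^n$ which is multiplication by $p$ on
$H^{p,n-p}$. By duality and the K\"unneth formula it is a nonzero class in
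$H^d(X \times X,\Omega^d)$. Its image under $\Pi_{\sigma_0}$ is the derivative
of the Hodge cocharacter.

The Mumford--Tate group is the smallest $\Q$-group through which this
cocharacter factors. If $\eta$ is a complex combination of Hodge endomorphisms,
the cocharacter is central, so the group is a torus. Conversely, if the group is
a torus, then $\mathfrak{g}$ consists of Hodge endomorphisms. Moreover
$\mathfrak{g} \otimes \C$ is then spanned by the Galois conjugates of the
derivative of the cocharacter, so $\mathfrak{g}$ is the smallest rational
subspace whose complexification contains $\eta$. Thus (a) follows by applying
Theorem \ref{thm:alg} to $\eta$.

In (b) we have $N_\eta = \mathfrak{g}$. Use the Segre embedding and the model
$\cX \times_R \cX$. The K\"ahler metric is the product metric, so the norm and
lattice induced on $\opn{End}(V)$ are the ones chosen above. At each embedding
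$\|\eta\|_\sigma \leq n \sqrt{b}$. The operator $\eta$ preserves
$\Lambda \cap H^n$, so it lies in $\Lambda^\vee \otimes \Lambda$. Hence
$\mathfrak{c}\eta \subset \Lambda \otimes \Lambda$, and this is contained in the
lattice of $\cX \times_R \cX$. Therefore
$\Ht(\eta) \leq n\sqrt{b}\, \opn{Nm}(\mathfrak{c})^{1/[k:\Q]}$. Now apply Theorem
\ref{thm:height} with $p=d$, and Lemma \ref{lem:smooth}.
\end{proof}

\begin{exa} \label{exa:cm}
Let $X$ be an elliptic curve with complex multiplication by the order of
discriminant $D$, and let $k$ be a field over which it has good reduction
everywhere. Take $n=1$. Then $\mathfrak{g} = \opn{End}(X_{\bar{k}}) \otimes \Q$
has dimension $2$. An endomorphism $f$ has squared norm $2 \deg f$, so
$\vol(\mathfrak{g}) = |D|^{1/2}$. On the other hand $\eta$ is an integral
projector of rank one, and $\Ht(\eta) \leq 1$. Theorem \ref{thm:height} gives
\[ |D|^{1/4} \leq (82\, \delta_k)^2 . \]
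Thus a class of height at most $1$ may require arbitrarily large cycle classes,
but only over fields of large root discriminant.
\end{exa}

\end{document}
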